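\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{lem}{Lemma}

\begin{document}
\title{\textbf{Optimal lower bounds for holomorphic sectional curvature on toric manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We compute the best possible lower bound for the holomorphic sectional curvature in every K\"ahler class of every generalized Bott manifold, in particular of every Hirzebruch surface. For arbitrary projective toric manifolds we decide exactly when the same formula holds among torus invariant metrics.
\end{abstract}

\section{Introduction}
Let $X$ be a compact complex manifold with a K\"ahler metric
$\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$. Its holomorphic sectional curvature is
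\[
H_\omega(\xi)=\frac{R(\xi,\bar\xi,\xi,\bar\xi)}{|\xi|^4},\qquad
R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{p\bar q}\partial_kg_{i\bar q}\partial_{\bar l}g_{p\bar j}.
\]
The metric $\sqrt{-1}\partial\bar\partial\log(1+|z|^2)$ on $\mathbb P^n$ has $H=2$. For a K\"ahler class $\alpha$, put
\[
K(X,\alpha)=\sup\{\min H_\omega:\ \omega\in2\pi\alpha\ \mbox{is K\"ahler}\}.
\]
The corresponding supremum for Ricci curvature is a well studied invariant of Fano manifolds, see \cite{S}. For holomorphic sectional curvature, attention has gone mostly to the sign.

Hitchin \cite{H} discovered that every Hirzebruch surface $F_k$ has metrics with $H>0$. Their pinching was computed by Alvarez-Chaturvedi-Heier \cite{ACH}, and Alvarez-Heier-Zheng \cite{AHZ} extended the construction to projective bundles. Yang-Zheng \cite{YZ} proved that $K>0$ for all K\"ahler classes on the bundles $\mathbb P(\mathcal O\oplus\mathcal O(k))$ over projective space. Recently Zhang \cite{Z} proved that $K>0$ for all K\"ahler classes on all projective toric manifolds. These works leave open how large the lower bound can be. As far as we know, the value of $K$ was not known even for $F_1$.

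A K\"ahler class on a projective toric manifold $X_P$ of dimension $n$ is given by a Delzant polytope
\[
P=\{y\in\mathbb R^n:\ \ell_i(y)=\langle\nu_i,y\rangle+a_i\ge0,\ i=1,\dots,N\}.
\]
Here $\nu_i$ is the primitive inner normal of the facet $P_i=P\cap\{\ell_i=0\}$. If $D_i$ is the divisor over $P_i$, the class is $\alpha_P=\sum_i\ell_i(y)[D_i]$, which does not depend on $y$. We write $K(P)=K(X_P,\alpha_P)$, and $K_T(P)$ for the supremum over torus invariant metrics only. Define
\[
M=\max_{y\in P}\sum_{i=1}^N\ell_i(y),\qquad P_0=\Big\{y\in P:\ \sum_{i=1}^N\ell_i(y)=M\Big\}.
\]
Recall that a \emph{generalized Bott manifold} is obtained from a point by repeatedly projectivizing direct sums of line bundles. Hirzebruch surfaces are of this kind, and so are all projective toric manifolds of Picard number two \cite{Kl}.

\begin{thm}\label{thm1}
For every Delzant polytope, $K(P)\ge K_T(P)\ge2/M$. Suppose that for some $q\in P_0$ the facets which do not contain $q$ have a common point. Then
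\[
K(P)=K_T(P)=\frac2M.
\]
This applies to every K\"ahler class on every generalized Bott manifold.
\end{thm}

For instance, if the negative section of $F_k$ has area $2\pi a$ and a fiber has area $2\pi f$, then
\[
K=\frac{2}{a+(k+1)f}.
\]

For invariant metrics we can say exactly how far the formula extends. By an \emph{ellipsoid} we mean the image of the closed unit ball $B\subset\mathbb R^3$ under an affine map $\mathbb R^3\to\mathbb R^n$. The map need not be injective, so filled ellipses and segments are included.

\begin{thm}\label{thm2}
Let $P$ be any Delzant polytope.
\begin{enumerate}
\item $K_T(P)=2/M$ if and only if $P$ contains an ellipsoid which meets each of $P_0,P_1,\dots,P_N$.
\item Suppose that there is such an ellipsoid with center in the interior of $P$. This is always so under the hypothesis of Theorem \ref{thm1}. Then some invariant metric in $2\pi\alpha_P$ has $H\ge2/M$ if and only if $\sum_i\nu_i=0$.
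\end{enumerate}
\end{thm}

\begin{rem}
When there is no such ellipsoid, we obtain $K_T(P)>2/M$ and upper bounds, but not the exact value. We also do not know whether $K(P)=K_T(P)$ for all $P$.
\end{rem}

The metrics which approach the bound are K\"ahler reductions of a projective space. By a formula of Kobayashi \cite{Ko}, reduction does not decrease $H$. Zhang \cite{Z} applied this to the flat space $\mathbb C^N$. We replace $\mathbb C^N$ by a projective space which is only just large enough, and compute the curvature directly. The upper bound in Theorem \ref{thm1} comes from a divisor of high multiplicity, by the comparison argument behind Liu's three circle theorem \cite{L}. Multiplicities do not suffice for Theorem \ref{thm2}. There we use that a lower bound for $H$ is a family of linear inequalities for the symplectic potential, and that suitable averages of these over an ellipsoid depend only on $P$ (identity \eqref{key}).

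\section{Curvature and the symplectic potential}
We use the description of toric metrics due to Guillemin \cite{G} and Abreu \cite{A}, see also \cite{D}. On the open orbit $(\mathbb C^*)^n$, an invariant K\"ahler metric in $2\pi\alpha_P$ has the form $\sqrt{-1}\partial\bar\partial\phi$. Here $\phi$ is a convex function of the variables $\log|z_j|^2$, whose gradient is a diffeomorphism onto the interior $P^\circ$. The Legendre transform $u$ of $\phi$ is the symplectic potential. The functions which occur are exactly those of the form
\begin{equation}\label{pot}
u=\sum_{i=1}^N\ell_i\log\ell_i+F,\qquad F\ \mbox{smooth in a neighborhood of}\ P,
\end{equation}
whose restrictions to $P^\circ$ and to the relative interior of each face have positive definite Hessian. In particular every smooth convex $F$ is allowed.

Subscripts will denote derivatives in the direction of constant vectors, extended complex linearly. For a function $u$, a point $y$, and vectors $v\in\mathbb C^n$, $\lambda\in\mathbb R^n$, set
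\[
Q_u(y,v,\lambda)=\Big(\frac12u_{vv\bar v\bar v}+2u_{v\bar v\lambda}+u_{\lambda\lambda}-2u_{v\bar v}\Big)(y).
\]
This is real, and linear in $u$.

\begin{prop}\label{linear}
Let $\omega$ have symplectic potential $u$. Let $y\in P^\circ$, $v\ne0$ and $s=u_{v\bar v}(y)$. Regard $\xi=D^2u(y)v$ as a tangent vector over $y$ in the coordinates $\log z_j$. Then
\begin{equation}\label{minQ}
\min_{\lambda\in\mathbb R^n}Q_u(y,v,\lambda)=\frac12H_\omega(\xi)s^2-2s.
\end{equation}
Consequently, for $t>0$, we have $H_\omega\ge2/t$ on $X_P$ if and only if
\begin{equation}\label{ineq}
Q_u(y,v,\lambda)+t\ge0\qquad\mbox{for all } y\in P^\circ,\ v\in\mathbb C^n,\ \lambda\in\mathbb R^n.
\end{equation}
\end{prop}
\begin{proof}
In the coordinates $\log z_j$ the metric is $D^2\phi=G^{-1}$, where $G=D^2u$. So $|\xi|^2=s$ and
\begin{equation}\label{Rphi}
R(\xi,\bar\xi,\xi,\bar\xi)=-\phi_{\xi\xi\bar\xi\bar\xi}+\sum_{p,q}G_{pq}\,\phi_{\xi\xi p}\,\phi_{\bar\xi\bar\xi q}.
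\end{equation}
Take constant vectors $\xi_1,\dots,\xi_4$ and put $v_j=G^{-1}\xi_j$. Write $u_{v_jv_k\cdot}$ for the covector $D^3u(v_j,v_k,\cdot)$, and $(\cdot,\cdot)$ for the complex bilinear pairing of covectors given by $G^{-1}$. Along $\xi_k$, the derivative of $y=D\phi$ is $v_k$, and the derivative of $v_j$ is $-G^{-1}u_{v_jv_k\cdot}$. Differentiating $\phi_{\xi_1\xi_2}=\xi_1^TG^{-1}\xi_2$ twice gives
\begin{align*}
\phi_{\xi_1\xi_2\xi_3}&=-u_{v_1v_2v_3},\\
\phi_{\xi_1\xi_2\xi_3\xi_4}&=-u_{v_1v_2v_3v_4}+(u_{v_1v_2\cdot},u_{v_3v_4\cdot})\\
&\qquad+(u_{v_1v_3\cdot},u_{v_2v_4\cdot})+(u_{v_1v_4\cdot},u_{v_2v_3\cdot}).
\end{align*}
The last term of \eqref{Rphi} is therefore $(u_{vv\cdot},u_{\bar v\bar v\cdot})$, and it cancels one of the three pairings. What remains is
\[
R(\xi,\bar\xi,\xi,\bar\xi)=u_{vv\bar v\bar v}-2(u_{v\bar v\cdot},u_{v\bar v\cdot}).
\]
The covector $u_{v\bar v\cdot}$ is real, so the minimum of $2u_{v\bar v\lambda}+u_{\lambda\lambda}$ over $\lambda$ is $-(u_{v\bar v\cdot},u_{v\bar v\cdot})$. This proves \eqref{minQ}.

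If $H_\omega\ge2/t$, then $Q_u+t\ge(s-t)^2/t\ge0$ for $v\neq0$, and by continuity $Q_u+t\ge0$ for $v=0$. Conversely, assume \eqref{ineq} and scale $v$ so that $s=t$. Then \eqref{minQ} gives $H_\omega(\xi)\ge2/t$. This holds over the open orbit, hence everywhere.
\end{proof}

\begin{lem}\label{square}
If $\ell$ is an affine function and $\ell(y)>0$, then
\[
Q_{\ell\log\ell}(y,v,\lambda)=\frac{\big(|d\ell(v)|^2-\ell(y)\ell(y+\lambda)\big)^2}{\ell(y)^3}-\ell(y+2\lambda).
\]
\end{lem}
\begin{proof}
Put $a=\ell(y)$, $b=|d\ell(v)|^2$ and $c=d\ell(\lambda)$. The second, third and fourth derivatives of $a\log a$ are $a^{-1}$, $-a^{-2}$ and $2a^{-3}$. So the left side is
\[
\frac{b^2}{a^3}-\frac{2bc}{a^2}+\frac{c^2}{a}-\frac{2b}{a}=\frac{(b-a(a+c))^2}{a^3}-(a+2c).\qedhere
\]
\end{proof}

For $t>M$, the affine function $\ell_0=t-\sum_{i=1}^N\ell_i$ is positive on $P$. Hence
\[
u^t=\sum_{i=0}^N\ell_i\log\ell_i
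\]
is the symplectic potential of a smooth invariant K\"ahler metric $\omega_t\in2\pi\alpha_P$.

\begin{prop}\label{lower}
We have $H_{\omega_t}\ge2/t$ for all $t>M$. If $\sum_i\nu_i=0$, then the metric with $F=0$ in \eqref{pot} has $H\ge2/M$.
\end{prop}
\begin{proof}
Since $\sum_{i=0}^N\ell_i$ is the constant $t$, Lemma \ref{square} gives
\begin{equation}\label{sos}
Q_{u^t}(y,v,\lambda)+t=\sum_{i=0}^N\frac1{\ell_i(y)}\left(\frac{|d\ell_i(v)|^2}{\ell_i(y)}-\ell_i(y+\lambda)\right)^2\ge0.
\end{equation}
Now apply Proposition \ref{linear}. If $\sum_i\nu_i=0$, then $\sum_{i=1}^N\ell_i$ is the constant $M$. The same computation then works with $t=M$ and the term $i=0$ omitted.
\end{proof}

\section{Proof of Theorem 1}
Letting $t$ decrease to $M$ in Proposition \ref{lower}, we get $K_T(P)\ge2/M$. The opposite inequality needs no symmetry of the metric. It follows from the next statement, a variant of the vanishing order estimates in \cite{L}. We give the proof because we need real divisors and the exact constant.

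\begin{prop}\label{mult}
Let $\alpha$ be a K\"ahler class on a compact connected complex manifold $X$. Suppose that $\alpha$ contains an effective real divisor $D$ with multiplicity $m>0$ at a point $p$. Then $K(X,\alpha)\le2/m$.
\end{prop}
\begin{proof}
Suppose that some $\omega\in2\pi\alpha$ has $\min H_\omega>2/m$. After multiplying $\omega$ and $D$ by the same constant, we may assume
\[
H_\omega>2,\qquad m>1.
\]
We use the Riemannian metric $\mathrm{Re}\,(g_{j\bar k}dz^j\otimes d\bar z^k)$. For a unit vector $e$, the sectional curvature $\mathrm{Sec}(e,Je)$ equals $2H_\omega$, so it is larger than $4$. By Tsukamoto's theorem \cite{T} the diameter is less than $\pi/2$. Indeed, along a unit speed geodesic $\gamma$ of length $\pi/2$, the field $\sin(2\tau)J\gamma'(\tau)$ has negative index.

By the $\partial\bar\partial$-lemma and the Poincar\'e-Lelong formula there is a function $\varphi$ with $\omega+\sqrt{-1}\partial\bar\partial\varphi=2\pi[D]$. It is smooth outside the support of $D$ and tends to $-\infty$ along the support. With $r=d(p,\cdot)$, it satisfies $\varphi\le m\log r^2+C$ near $p$. Outside the support, every unit vector $e$ satisfies
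\begin{equation}\label{hess}
\nabla^2\varphi(e,e)+\nabla^2\varphi(Je,Je)=-4.
\end{equation}
Let $h(r)=\log\sin^2r$, which is increasing on $(0,\pi/2)$. Since $m>1$, the function $\varphi-h(r)$ tends to $-\infty$ along the whole support of $D$, including at $p$. So it has a maximum at a point $p'$ outside the support. Thus
\begin{equation}\label{touch}
\varphi-\varphi(p')\le h(r)-h(\rho),\qquad\rho=r(p')\in(0,\pi/2).
\end{equation}

Let $\gamma:[0,\rho]\to X$ be a minimizing geodesic from $p$ to $p'$, and $e=\gamma'(\rho)$. For small $|\epsilon|$ we have $r(\exp_{p'}(\epsilon e))\le\rho+\epsilon$. Next consider the curves $\exp_{\gamma(\tau)}(\epsilon V(\tau))$, where $V(\tau)=\frac{\sin2\tau}{\sin2\rho}J\gamma'(\tau)$. The first variation of their length vanishes, and the second variation gives
\[
r(\exp_{p'}(\epsilon Je))\le\rho+\frac{\epsilon^2}2I+o(\epsilon^2),
\]
where
\[
I=\frac1{\sin^22\rho}\int_0^\rho\big(4\cos^22\tau-\mathrm{Sec}(\gamma',J\gamma')\sin^22\tau\big)d\tau<2\cot2\rho.
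\]
Insert these two bounds in \eqref{touch} and compare terms of second order in $\epsilon$. We get
\begin{align*}
\nabla^2\varphi(e,e)+\nabla^2\varphi(Je,Je)&\le h''(\rho)+h'(\rho)I\\
&<-\frac2{\sin^2\rho}+4\cot\rho\cot2\rho=-4.
\end{align*}
This contradicts \eqref{hess}.
\end{proof}

Now let $q\in P_0$ be as in Theorem \ref{thm1}. The divisor $D=\sum_{i=1}^N\ell_i(q)D_i$ is effective and lies in $\alpha_P$. Its components correspond to the facets which do not contain $q$, so by hypothesis they all pass through one point $p\in X_P$. Each $D_i$ is smooth. Hence
\[
\mathrm{mult}_pD=\sum_{i=1}^N\ell_i(q)=M,
\]
and Proposition \ref{mult} gives $K(P)\le2/M$.

It remains to check the hypothesis for a generalized Bott manifold. A stage $\mathbb P(L_0\oplus\dots\oplus L_d)$ of the tower, with $d\ge1$, contributes a group of $d+1$ invariant divisors, namely the coordinate hyperplanes of its fibers. By induction on the height of the tower, a set of invariant divisors has a common point exactly when it contains no complete group. Take for $q$ a vertex of $P_0$. The fixed point over $q$ lies on all divisors of each group except one. The omitted divisors contain no complete group, because every group has at least two members. So they have a common point, and Theorem \ref{thm1} is proved.\qed

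\section{Proof of Theorem 2}
Let $S^2=\partial B$, and let $\sigma$ be its rotation invariant probability measure. For $z\in B$ define the probability measure
\[
d\mu_z(x)=(1-z\cdot x)\,d\sigma(x).
\]
Its density vanishes at no more than one point. For a function $f$ on $\mathbb R^3$ which is smooth near $x\in S^2$, put
\[
\mathcal Df(x)=Q_f(x,e_1+\sqrt{-1}e_2,-2x),
\]
where $e_1,e_2$ is an orthonormal basis of $x^\perp$. Another basis changes $e_1+\sqrt{-1}e_2$ by a unit complex factor and possibly a conjugation, and this does not affect $Q_f$.

\begin{lem}\label{average}
Let $z\in B$.
\begin{enumerate}
\item If $f$ is smooth near $B$, then $\int\mathcal Df\,d\mu_z=0$.
\item If $\ell(x)=a+b\cdot x$ with $a=|b|>0$, then $\mathcal D(\ell\log\ell)$ is bounded away from the single zero of $\ell$ on $S^2$, and $\int\mathcal D(\ell\log\ell)\,d\mu_z=-\ell(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
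Let $\ell(x)=a+b\cdot x$ with $a\ge|b|$ and $a>0$. On $S^2$ we have
\[
|d\ell(e_1+\sqrt{-1}e_2)|^2=|b|^2-(b\cdot x)^2,\qquad\ell(x)\ell(-x)=a^2-(b\cdot x)^2.
\]
So Lemma \ref{square} gives, wherever $\ell(x)>0$,
\begin{equation}\label{Dl}
\mathcal D(\ell\log\ell)(x)=\frac{(a^2-|b|^2)^2}{\ell(x)^3}-(a-3b\cdot x).
\end{equation}
From $\int x_jx_k\,d\sigma=\delta_{jk}/3$ we get $\int(a-3b\cdot x)\,d\mu_z=\ell(z)$. If $a=|b|$, the first term of \eqref{Dl} is zero, and the second statement follows.

Suppose now that $a>|b|$. Under $\sigma$, the component of $x$ along any unit vector is uniformly distributed on $[-1,1]$. Integration in one variable gives
\[
\int\frac{d\sigma}{\ell^3}=\frac a{(a^2-|b|^2)^2},\qquad\int\frac{x\,d\sigma}{\ell^3}=\frac{-b}{(a^2-|b|^2)^2}.
\]
So the first term of \eqref{Dl} also has integral $\ell(z)$ with respect to $\mu_z$, and $\int\mathcal D(\ell\log\ell)\,d\mu_z=0$. Apply this to $\ell=1+\epsilon\,b\cdot x$. For small $\epsilon$ the series
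\[
\ell\log\ell=\epsilon\,b\cdot x+\sum_{k\ge2}\frac{(-\epsilon\,b\cdot x)^k}{k(k-1)}
\]
converges in $C^4(B)$. The operator $\mathcal D$ kills affine functions. Comparing powers of $\epsilon$, we see that the first statement holds for $f=(b\cdot x)^k$, for all $b$ and all $k\geq0$. These functions span the polynomials, which are dense in $C^4(B)$.
\end{proof}

For an ellipsoid $E\subset P$, let $I(E)$ be the set of $i\in\{1,\dots,N\}$ such that $E$ meets $P_i$.

\begin{prop}\label{upper}
Let $t>0$, and suppose that an invariant metric in $2\pi\alpha_P$ has $H\ge2/t$. Then
\[
\sum_{i\in I(E)}\ell_i(y)\le t
\]
for every ellipsoid $E\subset P$ and every $y\in E$.
\end{prop}
\begin{proof}
Write $E=Y(B)$ with $Y$ affine, and let $u$ be the symplectic potential. First assume that $Y(0)\in P^\circ$. Then each $\ell_i\circ Y$ has the form $a+b\cdot x$ with $a>0$ and $a\ge|b|$, and $a=|b|$ exactly when $i\in I(E)$. In particular $Y$ sends all but finitely many points of $S^2$ into $P^\circ$. We apply Lemma \ref{average} to each term of \eqref{pot} and obtain, for all $z\in B$,
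\begin{equation}\label{key}
\int\big(\mathcal D(u\circ Y)+t\big)\,d\mu_z=t-\sum_{i\in I(E)}\ell_i(Y(z)).
\end{equation}
Since $Y$ is affine, the chain rule gives
\[
\mathcal D(u\circ Y)(x)=Q_u\big(Y(x),\,dY(e_1+\sqrt{-1}e_2),\,-2\,dY(x)\big).
\]
By \eqref{ineq} the integrand in \eqref{key} is nonnegative. This proves the claim in the first case.

In general, let $P'$ be the face whose relative interior contains $Y(0)$. A nonnegative affine function on $B$ which vanishes at $0$ is zero, so $E\subset P'$. If $P'$ is a vertex, the sum is zero. Otherwise consider the toric submanifold over $P'$. It is a component of the fixed set of a subtorus, hence totally geodesic, and so its induced metric has $H\ge2/t$. Its polytope is $P'$. By the Delzant condition, the primitive defining functions of $P'$ are the restrictions of those $\ell_i$ for which $P_i$ meets $P'$ without containing it. The remaining $\ell_i$ with $i\in I(E)$ vanish on $E$. So the first case, applied to $P'$, finishes the proof.
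\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{thm2}]
Suppose that an ellipsoid $E\subset P$ meets $P_0,\dots,P_N$. Take $y\in E\cap P_0$ in Proposition \ref{upper}. We get $M\le t$ whenever an invariant metric has $H\ge2/t$. So $K_T(P)\le2/M$, and equality holds by Theorem \ref{thm1}.

Conversely, suppose that $K_T(P)=2/M$. Then the metrics of Proposition \ref{lower} satisfy
\[
\frac2t\le\min H_{\omega_t}\le\frac2M.
\]
Choose a sequence $t\downarrow M$. The open orbit is dense, so for each $t$ we can choose $y\in P^\circ$ and $v\ne0$ such that the corresponding values $H_{\omega_t}(\xi)$ tend to $2/M$. Scale $v$ so that
\begin{equation}\label{norm}
u^t_{v\bar v}(y)=\sum_{i=0}^N\frac{|d\ell_i(v)|^2}{\ell_i(y)}=t,
\end{equation}
let $\lambda$ be the minimizer in \eqref{minQ}, and put $y'=y+\lambda$. Then the left side of \eqref{sos} equals $\frac12H_{\omega_t}(\xi)t^2-t$, which tends to $0$. Since $0<\ell_i(y)\le t$, it follows that
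\begin{equation}\label{limit}
\frac{|d\ell_i(v)|^2}{\ell_i(y)}-\ell_i(y')\longrightarrow0,\qquad i=0,\dots,N.
\end{equation}
By \eqref{norm} and \eqref{limit}, the numbers $d\ell_i(v)$ and $\ell_i(y')$ stay bounded. The normals $\nu_i$ span $\mathbb R^n$, so along a subsequence $y$, $y'$ and $v$ converge. We use the same letters for the limits, and from now on $\ell_0=M-\sum_{i=1}^N\ell_i$. Then
\[
\ell_i(y)\ge0,\qquad\ell_i(y')\ge0,\qquad|d\ell_i(v)|^2=\ell_i(y)\ell_i(y'),\qquad i=0,\dots,N.
\]
Define
\[
Y(x)=\frac{y+y'}2+x_1\,\mathrm{Re}\,v+x_2\,\mathrm{Im}\,v+x_3\frac{y-y'}2.
\]
For each $i$ we have $\ell_i\circ Y=a+b\cdot x$, where
\[
a=\frac{\ell_i(y)+\ell_i(y')}2\ge0,\qquad|b|^2=\ell_i(y)\ell_i(y')+\frac{(\ell_i(y)-\ell_i(y'))^2}4=a^2.
\]
So the minimum of $\ell_i$ on $Y(B)$ is zero for $i=0,\dots,N$. This says that $Y(B)$ lies in $P$ and meets $P_0,\dots,P_N$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{thm2}]
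If $\sum_i\nu_i=0$, Proposition \ref{lower} provides the metric. Conversely, suppose that an invariant metric has $H\ge2/M$. Use \eqref{key} with $t=M$, the given ellipsoid, and a point $z$ with $Y(z)\in P_0$. The right side is zero and the integrand is nonnegative. So $\mathcal D(u\circ Y)+M=0$ almost everywhere on $S^2$. Now \eqref{key} with $z=0$ gives $\sum_{i=1}^N\ell_i(Y(0))=M$. An affine function which attains its maximum over $P$ at an interior point is constant. Hence $\sum_i\nu_i=0$.

Finally, let $q$ be as in Theorem \ref{thm1}. Choose $q'$ in the relative interior of the intersection of the facets which do not contain $q$. Since $P$ is simple, $q'$ lies on no other facet. Thus every facet contains exactly one of $q$ and $q'$. The segment $[q,q']$ is therefore an ellipsoid which meets $P_0,\dots,P_N$ and has its center in $P^\circ$.
\end{proof}

\begin{rem}\label{vertex}
If $P_0$ is a single vertex $q$, the hypothesis of Theorem \ref{thm1} is also necessary for $K(P)=2/M$. Indeed, this equality forces $K_T(P)=2/M$, so there is an ellipsoid $Y(B)$ as in Theorem \ref{thm2}. Let $Y(z)=q$. The $n$ functions $\ell_i$ which vanish at $q$ are coordinates on $\mathbb R^n$. Their pullbacks are nonnegative on $B$ and vanish at $z$, so they are multiples of $1-z\cdot x$. Hence $Y(B)$ is a segment starting at $q$, and all facets which do not contain $q$ pass through its other end.
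\end{rem}

\section{Examples}
\begin{exmp}
Let $0=k_0\le k_1\le\dots\le k_d$ be integers, $d,m\ge1$, and $a,f>0$. The K\"ahler classes on the projectivization of $\bigoplus_j\mathcal O(k_j)$ over $\mathbb P^m$ are given by the polytopes
\[
\Big\{(y,s)\in\mathbb R^m_{\ge0}\times\mathbb R^d_{\ge0}:\ \sum_js_j\le f,\ \ \sum_iy_i\le a+\sum_jk_js_j\Big\}.
\]
The defining functions add up to $a+f+\sum_jk_js_j$. So
\[
K=\frac2{a+(k_d+1)f}.
\]
The case $m=d=1$ is the formula for Hirzebruch surfaces in the introduction. An invariant metric attains the bound only for $\mathbb P^m\times\mathbb P^d$.
\end{exmp}

\begin{exmp}
Blow up a point of $\mathbb P^n$, $n\ge2$, and subtract $\epsilon$ times the exceptional divisor from the hyperplane class, $0<\epsilon<1$. This is the previous example with $d=k_1=1$, $a=\epsilon$ and $f=1-\epsilon$. So $K=2/(2-\epsilon)$. As $\epsilon\to0$ this tends to $1$, which is half of the value for $\mathbb P^n$.
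\end{exmp}

\begin{exmp}
For an integer $k\ge0$, the inequalities $0\le y_1\le1$ and $0\le y_j\le1+ky_{j-1}$, $j=2,\dots,n$, define a tower of $\mathbb P^1$-bundles. Here $2/K=\sum_{j=1}^n(1+k+\dots+k^{j-1})$.
\end{exmp}

\begin{exmp}
The anticanonical polygon of $\mathbb P^2$ blown up at three general points is $\{|y_1|\le1,\ |y_2|\le1,\ |y_1+y_2|\le1\}$. Here $M=6$ and $P_0=P$. Let $b_1,b_2\in\mathbb R^3$ be unit vectors at angle $2\pi/3$. The ellipse defined by $Y(x)=(b_1\cdot x,b_2\cdot x)$ touches all six sides. So $K_T=1/3$, and the metric with $F=0$ attains this value. Proposition \ref{mult}, applied to invariant divisors, gives only the upper bound $1/2$.
\end{exmp}

\begin{exmp}
For the blow-up at two points, the anticanonical polygon is $\{|y_1|\le1,\ |y_2|\le1,\ y_1+y_2\ge-1\}$. The defining functions add up to $5+y_1+y_2$, so $M=7$ and $P_0=\{(1,1)\}$. The three sides which miss this vertex have no common point. By Theorem \ref{thm2} and the argument of Remark \ref{vertex}, $K_T>2/7$. The ellipse of the previous example touches all five sides, and the maximum of $5+y_1+y_2$ on it is $6$. So Proposition \ref{upper} gives $2/7<K_T\le1/3$.
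\end{exmp}

\end{document}
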